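\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{thme}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}

\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\bG{\mathbb{G}}\def\bH{\mathbb{H}}\def\bK{\mathbb{K}}\def\bL{\mathbb{L}}
\def\cA{\mathcal{A}}\def\cD{\mathcal{D}}\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}\def\cN{\mathcal{N}}\def\cP{\mathcal{P}}
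\def\cR{\mathcal{R}}\def\cS{\mathcal{S}}
\def\bv{\mathbf{v}}\def\bw{\mathbf{w}}\def\bu{\mathbf{u}}\def\bee{\mathbf{e}}
\def\one{\mathbf{1}}
\def\al{\alpha}\def\be{\beta}\def\de{\delta}\def\la{\lambda}
\def\om{\omega}\def\si{\sigma}\def\vph{\varphi}\def\vep{\varepsilon}
\def\La{\Lambda}\def\oti{\otimes}\def\subs{\subset}

\title{Product type actions of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the ways in which a product type action
of a compact quantum group $\bG$ is induced from a quantum subgroup.
There is a smallest such subgroup, and the inducing action is always unique
and of product type.
The action is induced from a minimal action if and only if
it is faithful, its fixed point algebra is a factor and $\bG$ is co-amenable.
This solves a problem of Tomatsu.
We also classify, for every $\bG$, the faithful stationary product type actions
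whose fixed point algebras are factors.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the structure of product type actions
of a compact quantum group $\bG$.
Take unitary representations $v_1,v_2,\dots$ of $\bG$
and faithful normal invariant states $\phi_n$ on $B(H_{v_n})$.
The adjoint actions of the representations $v_1\oti\dots\oti v_n$
define an action $\al$ on the factor
$\cM=\bigotimes_n(B(H_{v_n}),\phi_n)$.
We call $\al$ \emph{stationary} when $(v_n,\phi_n)$ does not depend on $n$.
This is the case usually considered, but we allow arbitrary sequences.

A faithful stationary action of a compact group is minimal.
For $SU_q(2)$ minimality fails \cite{KNW},
and Izumi accounted for this by identifying $(\cM^\al)'\cap\cM$
with a non-commutative Poisson boundary \cite{Iz}.
Let $\bK$ be the maximal quantum subgroup of Kac type.
The boundary was shown to be $L^\infty(\bK\backslash\bG)$
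for $SU_q(2)$ in \cite{Iz}, for $SU_q(N)$ in \cite{INT},
and for co-amenable $\bG$ with commutative fusion rules in \cite{T-Poisson}.
Neshveyev and Yamashita extended this to every co-amenable $\bG$
and every ergodic measure, and they proved a converse
(see \cite{NY-Poisson} and \cite[Section 4]{NY-YD}).

These results describe a relative commutant.
The action itself was analysed by Tomatsu \cite{T}
for the $q$-deformation $G_q$ of a compact Lie group,
where $\bK$ is the maximal torus $T$.
He proved that a faithful stationary action of $G_q$
is induced from a minimal action of $T$,
and that the latter is unique up to conjugacy and an automorphism of $T$.
His proof depends on the fact that $L^\infty(T\backslash G_q)$ is a type I factor.
He asked whether the same holds, with $\bK$ in place of $T$,
for every co-amenable $\bG$ with commutative fusion rules
\cite[Problem 6.4]{T}.
(Our numbering of \cite{T} is that of its first arXiv version.)

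Our starting point is an explicit candidate for the inducing action.
The density of $\phi_n$ is $a_nF_{v_n}$,
where $a_n$ commutes with $v_n$ and $F_{v_n}$ is given by the Woronowicz character.
Let $\check\phi_n$ be the state with density $a_nF_{v_n}^{-1}$.
It is $\bK$-invariant, so we get a product type action $\be$ of $\bK$ on
\[
\cR:=\bigotimes_n(B(H_{v_n}),\check\phi_n).
\]
A similar recipe gives a product type action $\al^{\bH}$
of any quantum subgroup $\bH$, with $\al^\bG=\al$ and $\al^\bK=\be$.
The first result needs no hypothesis on $\bG$ or $\al$
(Theorem \ref{thm:smallest}).

\begin{thme}
There is a quantum subgroup $\bL_\al$ with $\bK\subs\bL_\al\subs\bG$
such that $\al$ is induced from an action of a quantum subgroup $\bH$
if and only if $\bL_\al\subs\bH$.
Every inducing action of $\bH$ is conjugate to $\al^\bH$.
\end{thme}

Our main result tells exactly when Tomatsu's conclusion holds
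(Theorem \ref{thm:minimal}).

\begin{thme}
\label{thme:main}
A product type action $\al$ of $\bG$ is induced from a minimal action
of some quantum subgroup if and only if
$\bG$ is co-amenable, $\al$ is faithful and $\cM^\al$ is a factor.
In this case the subgroup is $\bK$ and the minimal action is conjugate to $\be$.
\end{thme}

For stationary actions and commutative fusion rules, factoriality is automatic,
so the answer to Tomatsu's problem is affirmative (Corollary \ref{cor:commutative}).
In general factoriality cannot be dropped, even if minimality is given up:
we exhibit a co-amenable $\bG\neq\bK$ and a faithful stationary action
which is not induced from any proper quantum subgroup
(Proposition \ref{prop:example}).
For $G_q$ itself, both faithfulness and stationarity can be removed
(Theorem \ref{thm:Gq}).

\begin{thme}
Let $G$ be a simply connected simple compact Lie group and $0<q<1$.
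Every product type action of $G_q$ is either inner
or induced from the action $\be$ of $T$.
\end{thme}

The stationary actions of $SU_q(2)$ coming from finite dimensional representations
were classified in \cite{T}.
We obtain a classification for all $\bG$, co-amenable or not,
in terms of the center $Z(\bG)$ (Theorem \ref{thm:class} and Corollary \ref{cor:class}).

\begin{thme}
Faithful stationary product type actions of $\bG$
whose fixed point algebras are factors
are classified up to conjugacy by the group
\[
\Sigma(\al):=\{(t,z)\in\R\times Z(\bG)\mid a^{it}z_v\in\C1\}.
\]
For $G_q$ there is one class with fixed point algebra of type II$_1$,
one of type III$_1$, and there are exactly $|Z(G)|$ of type III$_\la$
for each $0<\la<1$.
\end{thme}

The central step towards Theorem \ref{thme:main} is to show that,
in the representation given by the states $\check\phi_n$,
the $\bG$-intertwiners are dense in the $\bK$-intertwiners.
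For the spin-$1/2$ representation of $SU_q(2)$
this goes back to Pimsner and Popa \cite{PP};
see also Sawin \cite{Saw} for $q$-deformed Lie groups.
We do not use the results on Poisson boundaries quoted above,
but we borrow two ideas from Neshveyev and Yamashita.
One is that the operators $F_u$ generate the intertwiners of $\bK$
\cite[Section 3]{NY-SUn}.
The other is to compare dimensions with norms of fusion matrices
along the random walk \cite{NY-Poisson}.

The sections are arranged as follows.

Section 2 collects facts on compact quantum groups, actions and random walks.

In Section 3, we construct the actions $\al^\bH$ and the subgroup $\bL_\al$.

In Section 4, we give a criterion for $\bL_\al=\bK$,
prove the main result, and treat the examples.

Section 5 contains the classification.

In the final section, we settle another problem from \cite{T}
in the co-amenable case and state what remains open.

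\section{Preliminary}

\subsection{Notations and terminology}
Hilbert spaces are separable.
The symbol $\oti$ stands for the von Neumann algebra tensor product
and $\odot$ for the algebraic one.
Closures of spaces of operators are $\si$-weak.
We write $\Tr_a:=\Tr(a\,\cdot\,)$,
and $\om_\xi$ is the vector functional given by $\xi$.
We often use the fact that a unital $*$-homomorphism,
defined on a dense $*$-subalgebra and preserving given faithful normal states,
extends to a normal embedding.

\subsection{Compact quantum group}
The facts in this subsection can be found in \cite[Chapters 1, 2]{NT}.
Let $\bG$ be a compact quantum group with coproduct $\Delta$, Haar state $h$,
Hopf $*$-algebra $A(\bG)$ and counit $\vep$.
The set $\Irr(\bG)$ is assumed countable, and $\one$ is the trivial representation.
A representation is a unitary $u\in B(H_u)\oti L^\infty(\bG)$
with $(\id\oti\Delta)(u)=u_{12}u_{13}$, and $u\oti w:=u_{13}w_{23}$.
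Intertwiner spaces are denoted by $\Hom_\bG(u,w)$ and $\End_\bG(u)$.
We let $p_t^u\in\End_\bG(u)$ be the projection onto the $t$-isotypic part of $u$,
and $N_{us}^t$ the multiplicity of $t$ in $u\oti s$.
Unless otherwise stated, the letter $u$ denotes a finite dimensional representation.

The positive operators $F_u=(\id\oti f_1)(u)$
commute with intertwiners and satisfy $F_{u\oti w}=F_u\oti F_w$.
We have $\Tr_{F_u}=\Tr_{F_u^{-1}}$ on $\End_\bG(u)$,
and $d_u:=\Tr F_u$ is the quantum dimension.
The functional $\Tr_{F_u}$ is invariant under $x\mapsto u(x\oti1)u^*$,
and $\Tr_{F_u^{-1}}$ is invariant under $x\mapsto u^*(x\oti1)u$.
It follows that for $s,t\in\Irr(\bG)$,
\begin{equation}
\label{eq:partial}
(\Tr_{F_u^{-1}}\oti\id)(p_t^{u\oti s})=N_{us}^t\frac{d_t}{d_s},
\qquad
(\id\oti\Tr_{F_u})(p_t^{s\oti u})=N_{su}^t\frac{d_t}{d_s}.
\end{equation}
We always use an orthonormal base with $F_ue_i=f_ie_i$.
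Then $F_{\bar u}\bar e_i=f_i^{-1}\bar e_i$, and the vectors
\[
R_u=\sum_if_i^{-1/2}\bar e_i\oti e_i,
\qquad
\bar R_u=\sum_if_i^{1/2}e_i\oti\bar e_i
\]
are invariant.
For irreducible $u$, we have $h(u_{ij}^*u_{kl})=\de_{ik}\de_{jl}(f_id_u)^{-1}$.

For a non-negative unit vector $\xi\in\ell^2(\Irr(\bG))$, put
\[
\Gamma_u(\xi):=\sum_{s,t}N_{us}^t\xi_s\xi_t\leq\dim u.
\]
By the Kesten criterion \cite[Section 2.7]{NT},
$\bG$ is co-amenable if and only if the matrix $(N_{us}^t)_{s,t}$
has norm $\dim u$ for every $u$.
Since $\Gamma_{u\oti\one}=\Gamma_u=\frac12\Gamma_{u\oplus\bar u}$,
this is equivalent to
\begin{equation}
\label{eq:Kesten}
\sup_\xi\Gamma_u(\xi)=\dim u\quad\mbox{for all }u.
\end{equation}
The supremum may be taken over finitely supported $\xi$.

\subsection{Action}
Let $\chi\colon\cS\to\cS\oti L^\infty(\bG)$ be an action on a von Neumann algebra.
Its \emph{core} is the dense $*$-subalgebra
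$\{x\mid\chi(x)\in\cS\odot A(\bG)\}$.
As in \cite{T}, $\chi$ is \emph{faithful} if $\chi(\cS)(\cS\oti\C)$
is total in $\cS\oti L^\infty(\bG)$.
It is \emph{minimal} if moreover $(\cS^\chi)'\cap\cS=\C$.

Let $\cS_u$ be the fixed point algebra of the action
$\Ad u_{13}\circ(\id\oti\chi)$ on $B(H_u)\oti\cS$.
It contains $\End_\bG(u)\oti\C$ and $\C\oti\cS^\chi$.
The off-diagonal corner of $\cS_{\one\oplus u}$ is
\begin{equation}
\label{eq:column}
X_u:=\Big\{x=(x_i)_i\in H_u\oti\cS\ \Big|\ \chi(x_i)=\sum_jx_j\oti u_{ji}^*\Big\}.
\end{equation}
The entries of the elements of all the $X_u$ span the core.

\begin{lem}
\label{lem:factor}
The following statements hold:
\begin{enumerate}
\item
$\chi$ is faithful if and only if, for every $u$,
the range projections of the elements of $X_u$ have join $1$;
\item
$\chi$ is faithful and $\cS^\chi$ is a factor
if and only if every $\cS_u$ is a factor;
\item
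If $\chi$ is minimal and $w=\one\oplus u$,
then $\cS_w'\cap(B(H_w)\oti\cS)=\C$.
\end{enumerate}
\end{lem}
\begin{proof}
(1).
Let $q_u$ be the join.
The closed span of $X_u\cS$ is $q_u(H_u\oti\cS)$.
For irreducible $u$, the component of the span of $\chi(\cS)(\cS\oti\C)$
along the coefficients $u_{ji}^*$
is spanned by the elements $\sum_jy_j\oti u_{ji}^*$ with $y\in X_u\cS$.
So it is dense exactly when $q_u=1$.

(2).
The algebra $\cS_{\one\oplus u}$ has the corners $\cS^\chi$ and $\cS_u$,
and the central support of the first one is $1\oplus q_u$.

(3).
An element of the relative commutant commutes with $\C\oti\cS^\chi$
and with the projection onto the summand $\one$.
So it has the form $(c\oplus y)\oti1$ with $c\in\C$.
Then $(y\oti1)x=cx$ for all $x\in X_u$, and $y=c$ by (1).
\end{proof}

\subsection{Quantum subgroup}
A quantum subgroup $\bH\subs\bG$ is given by a surjective morphism
$r\colon A(\bG)\to A(\bH)$ of Hopf $*$-algebras.
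We use the same letter for a representation of $\bG$ and its restriction to $\bH$.
Every irreducible representation of $\bH$ occurs in such a restriction.

By Tannaka--Krein duality (see \cite[Theorem 3.9]{Pin}),
$\bH\mapsto(\Hom_\bH(u,w))_{u,w}$ is an order reversing bijection
onto the set of families of subspaces of $B(H_u,H_w)$
which contain $\Hom_\bG(u,w)$
and are closed under products, adjoints and tensor products.

The square of the antipode is given on the coefficients of $u$ by $\Ad F_u$.
Hence $\bH$ is of Kac type if and only if $F_u\in\End_\bH(u)$ for all $u$.
The largest such subgroup is $\bK$ \cite{Sol,T-Poisson}.

The map $(r\oti\id)\circ\Delta$ extends to a left action $\gamma$
of $\bH$ on $L^\infty(\bG)$.
For an action $\chi$ of $\bH$ on $\cS$,
the induced action $\Ind_\bH^\bG\chi$ is the restriction of $\id\oti\Delta$ to
\[
\cP:=\Ind_\bH^\bG\cS
=\{x\in\cS\oti L^\infty(\bG)\mid(\chi\oti\id)(x)=(\id\oti\gamma)(x)\}.
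\]

\begin{lem}
\label{lem:ind}
The map $y\mapsto u_{13}^*y_{12}u_{13}$ is an isomorphism of $\cS_u$ onto $\cP_u$.
Its inverse is $\id\oti\id\oti\vep$.
\end{lem}
\begin{proof}
An element $x\in B(H_u)\oti\cS\oti L^\infty(\bG)$ satisfies
$(\id\oti\id\oti\Delta)(x)=u_{14}^*x_{123}u_{14}$
if and only if $u_{13}xu_{13}^*$ is fixed by $\id\oti\id\oti\Delta$.
This means that $x=u_{13}^*y_{12}u_{13}$ for some $y\in B(H_u)\oti\cS$.
For such $x$, the equation defining $\cP$ says precisely that $y\in\cS_u$.
\end{proof}

\subsection{Product type action}
By a \emph{weighted representation} we mean a pair $\bv=(v,\phi)$,
where $v$ is a representation of any non-zero dimension
and $\phi$ is a faithful normal $\Ad v$-invariant state on $B(H_v)$.
Then $\phi=\Tr_{aF_v}$ with a non-singular positive $a\in\End_\bG(v)$.
Put $\check\phi:=\Tr_{aF_v^{-1}}$ and $\mu(s):=\phi(p_s^v)$.
Tensor products of weighted representations correspond to convolution
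of the probability measures $\mu$, where
\[
(\de_r*\de_s)(t)=N_{rs}^t\,d_t/(d_rd_s).
\]
The norm of a measure is its $\ell^1$-norm.

For the rest of the paper, $\al$ is the product type action on
$(\cM,\vph)=\bigotimes_n(B(H_{v_n}),\phi_n)$
defined by weighted representations $\bv_n$. Set
\[
v_{k,n}:=v_k\oti\dots\oti v_n,
\quad
\mu_{k,n}:=\mu_k*\dots*\mu_n,
\quad
\cA_n:=B(H_{v_{1,n}}).
\]
Thus $\al(x)=v_{1,n}(x\oti1)v_{1,n}^*$ for $x\in\cA_n$.
The slice map $E_n\colon B(H_u)\oti\cM\to B(H_u)\oti\cA_n$ is equivariant,
so $\cM_u$ is the closure of $\bigcup_n\End_\bG(u\oti v_{1,n})$.

We note that for fixed $k$, every finite dimensional representation $w$
is contained in $u\oti v_{1,k-1}$ for some $u$.
Indeed, we may take $u=w\oti\bar s$ with $s\subs v_{1,k-1}$.

The next lemma is a time dependent form of a well-known fact (cf.\ \cite{CW,HY,Iz}).

\begin{lem}
\label{lem:W}
The action $\al$ is faithful and $\cM^\al$ is a factor if and only if
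\begin{equation}
\label{eq:W}
\lim_{n\to\infty}\|\de_s*\mu_{k,n}-\mu_{k,n}\|=0
\quad\mbox{for all }s\in\Irr(\bG),\ k\geq1.
\end{equation}
\end{lem}
\begin{proof}
We use Lemma \ref{lem:factor} (2). Suppose that all $\cM_u$ are factors.
The corresponding algebras for the sequence $(\bv_n)_{n\geq k}$
are corners of these, so we may assume $k=1$.
Let $u=\one\oplus s$, and let $\om_\one,\om_s$ be the invariant states on $B(H_u)$
carried by the two summands.
Choose a central contraction $z_n\in\End_\bG(u\oti v_{1,n})$ with
$((\om_s-\om_\one)\oti\vph)(z_n)=\|\de_s*\mu_{1,n}-\mu_{1,n}\|$.
Every cluster point of $(z_n)$ is central in $\cM_u$, hence scalar.
This gives \eqref{eq:W}.

Conversely, let $z$ be central in $\cM_u$.
Then $E_n(z)$ is central in $\End_\bG(u\oti v_{1,n})$,
so it is given by a function $g_n$ on $\Irr(\bG)$ bounded by $\|z\|$.
By \eqref{eq:partial}, $g_k(s)=\langle\de_s*\mu_{k+1,n},g_n\rangle$
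for $s\subs u\oti v_{1,k}$ and $n>k$.
By \eqref{eq:W} this does not depend on $s$.
So every $E_k(z)$ is a scalar, and so is $z$.
\end{proof}

We will apply the following classical argument (cf.\ \cite{Fo})
in three different convolution algebras.

\begin{lem}
\label{lem:binomial}
Let $p,p',\rho_j,\rho_j'$ be probability measures, with $p$ and $p'$ central.
If $\rho_j\geq c_j\,\rho_j'*(p+p')/2$, where $c_j\geq0$ and $\sum_jc_j=\infty$,
then $\|(p-p')*\rho_1*\dots*\rho_n\|\to0$.
\end{lem}
\begin{proof}
The measure $\rho_1*\dots*\rho_n$ is an average of probability measures
of the form $((p+p')/2)^{*m}*\rho$,
where $m$ is a sum of independent Bernoulli variables with means $c_1,\dots,c_n$.
So $m\to\infty$ in probability. Moreover,
\[
\|(p-p')*((p+p')/2)^{*m}\|
\leq2^{-m}\sum_i\Big|\binom mi-\binom m{i-1}\Big|\to0
\quad\mbox{as }m\to\infty.\qedhere
\]
\end{proof}

\section{Induced actions}
In this section, $\bG$ and $\al$ are arbitrary.

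\subsection{The canonical embedding}
Let $\bH\subs\bG$, and let $F_u^\bH$ be the operator $F$
of the restriction of $u$ to $\bH$.
Both $F_u$ and $F_u^\bH$ implement the square of the antipode of $\bH$.
Hence $c_u:=(F_u^\bH)^{-1}F_u$ belongs to $\End_\bH(u)$.
In particular, it commutes with $F_u^\bH$ and is positive. We put
\[
D_u:=c_u^{-1}F_u^\bH=(F_u^\bH)^2F_u^{-1}.
\]
The operators $D_u$ commute with $\bG$-intertwiners,
and $D_{u\oti w}=D_u\oti D_w$.
The functional $\Tr_{D_u}$ is $\bH$-invariant, and
\begin{equation}
\label{eq:D}
\Tr_{D_u}=\Tr_{c_u^{-1}(F_u^\bH)^{-1}}=\Tr_{F_u^{-1}}
\quad\mbox{on }\End_\bH(u).
\end{equation}
We define $D_v$ for infinite dimensional $v$ by taking direct sums.
Then $\phi_n^\bH:=\Tr_{a_nD_{v_n}}$ is a faithful $\bH$-invariant normal state.
Let $\al^\bH$ be the product type action of $\bH$ on
\[
(\cM^{[\bH]},\vph^\bH):=\bigotimes_n(B(H_{v_n}),\phi_n^\bH).
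\]
For $\bH=\bG$ we have $D=F$ and recover $\al$.
For $\bH=\bK$ we have $D=F^{-1}$ and get the action $\be$ on $\cR$.
We write $\check\vph:=\vph^\bK$.

\begin{lem}
\label{lem:Phi}
The maps $\al\colon\cA_n\to\cA_n\oti L^\infty(\bG)$
extend to a normal equivariant embedding
$\Phi_\bH\colon\cM\to\Ind_\bH^\bG\cM^{[\bH]}$.
It is surjective if and only if, for every $u$,
the algebra $\bigcup_n\End_\bG(u\oti v_{1,n})$ is dense in $(\cM^{[\bH]})_u$.
\end{lem}
\begin{proof}
Let $x\in\cA_n$.
The identity $(\al\oti\id)\al=(\id\oti\Delta)\al$ shows
that $\al(x)$ lies in the induced algebra, and it gives equivariance.
The element $(\id\oti h)(\al(x))$ lies in $\End_\bG(v_{1,n})$,
where $\vph^\bH$ and $\vph$ agree by \eqref{eq:D}.
So $(\vph^\bH\oti h)(\al(x))=\vph(x)$, and the extension exists.

An equivariant embedding is onto if and only if
its range contains the entries of all the algebras $\cP_u$ of the target $\cP$.
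For $x\in\End_\bG(u\oti v_{1,n})$, we have
$(\id\oti\Phi_\bH)(x)=u_{13}^*x_{12}u_{13}$.
The second assertion now follows from Lemma \ref{lem:ind}.
\end{proof}

\subsection{Uniqueness}

\begin{prop}
\label{prop:unique}
If $\al$ is conjugate to $\Ind_\bH^\bG\chi$ for an action $\chi$ of $\bH$ on $\cS$,
then $\chi$ is conjugate to $\al^\bH$ and $\Phi_\bH$ is surjective.
\end{prop}
\begin{proof}
Let $\theta\colon\cM\to\Ind_\bH^\bG\cS$ be an equivariant isomorphism.
It maps the core into $\cS\odot A(\bG)$.
So $\theta_0:=(\id\oti\vep)\circ\theta$ is a $*$-homomorphism
from the core into $\cS$, and on the core
\begin{equation}
\label{eq:theta}
\theta=(\theta_0\oti\id)\circ\al,
\qquad
\chi\circ\theta_0=(\theta_0\oti r)\circ\al.
\end{equation}
By Lemma \ref{lem:ind}, $\id\oti\theta_0$ is an isomorphism
of $\cM_u$ onto $\cS_u$ for each $u$.
In particular, $\theta_0$ is normal on $\cM^\al$.
Let $\psi$ be the faithful normal $\chi$-invariant state on $\cS$
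with $\psi\circ\theta_0=\vph$ on $\cM^\al$.

Fix $n$, put $w:=v_{1,n}$, and let $aF_w$ be the density of $\vph|_{\cA_n}$.
Choose matrix units $e_{ij}$ of $\cA_n$
adapted to a decomposition of $w$ into irreducibles.
They lie in the core, and the projections onto the summands lie in $\cM^\al$.
Hence $\sum_i\theta_0(e_{ii})=1$,
and $e_{ij}\mapsto\theta_0(e_{ij})$ defines a normal unital embedding
$\theta_n\colon\cA_n\to\cS$.
By normality, $\theta=(\theta_n\oti\id)\circ\al$ on $\cA_n$.
Applying $\id\oti\vep$, we see that $\theta_n=\theta_0$ on the core of $\cA_n$.
Thus $\theta_{n+1}$ extends $\theta_n$.

We now compute $\psi\circ\theta_n$.
The map $\Tr_{F_u^{-1}}\oti\id$ sends $\cM_u$ into $\cM^\al$.
So $\id\oti\theta_0$ carries the functional $\Tr_{F_u^{-1}}\oti\vph$ on $\cM_u$
to the functional $\Tr_{F_u^{-1}}\oti\psi$ on $\cS_u$.
Since $\id\oti\vph$ maps $\cM_u$ into $\End_\bG(u)$,
the first functional is the restriction of $\Tr_{F_u}\oti\vph$.
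Similarly, by \eqref{eq:D}, the second is the restriction of $\Tr_{D_u}\oti\psi$.
These two product functionals are invariant under the actions
defining $\cM_u$ and $\cS_u$.
So their modular groups restrict to the modular groups
on the fixed point algebras.
Replacing $u$ by $\one\oplus u$, we obtain
\[
(\id\oti\theta_0)\big((F_u^{it}\oti\si_t^\vph)(x)\big)
=(D_u^{it}\oti\si_t^\psi\circ\theta_0)(x)
\quad\mbox{for }x\in X_u\subs H_u\oti\cM.
\]
Let $x\in\Hom_\bG(w,u\oti w)\subs H_u\oti\cA_n$.
Since $F$ and $D$ are multiplicative and commute with intertwiners,
\[
(F_u^{it}\oti\si_t^\vph)(x)=(1\oti a^{it})xa^{-it}
=(D_u^{it}\oti\Ad(aD_w)^{it})(x).
\]
The entries of such $x$ are total in $\cA_n$. Therefore
$\si_t^\psi\circ\theta_n=\theta_n\circ\Ad(aD_w)^{it}$.
By the KMS condition, the state $\psi\circ\theta_n$ on the type I factor $\cA_n$
has density $aD_w$. That is, it equals $\vph^\bH|_{\cA_n}$.

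Hence the $\theta_n$ extend to a normal embedding
$\theta_\infty\colon\cM^{[\bH]}\to\cS$.
By \eqref{eq:theta}, it is $\bH$-equivariant
and $\theta=(\theta_\infty\oti\id)\circ\Phi_\bH$.
Since $\theta$ is onto $\Ind_\bH^\bG\cS$, the map $\Phi_\bH$ is onto.
Moreover, the range of $\theta_\infty$ contains the entries of $\cS_u$
for all representations $u$ of $\bG$.
These span the core of $\cS$, so $\theta_\infty$ is onto.
\end{proof}

\subsection{The smallest inducing subgroup}
Let $\cR^{(k)}:=\bigotimes_{n\geq k}(B(H_{v_n}),\check\phi_n)$.
We denote by $\cN^{(k)}(u,w)$ the closure of
$\bigcup_n\Hom_\bG(u\oti v_{k,n},w\oti v_{k,n})$ in $B(H_u,H_w)\oti\cR^{(k)}$.
Let $\cD(u,w)$ be the space of $x\in B(H_u,H_w)$ such that
\[
x\oti1_{u'}\oti1\in\cN^{(k)}(u\oti u',w\oti u')
\quad\mbox{for all }k\mbox{ and all finite dimensional }u'.
\]
These spaces contain $\Hom_\bG(u,w)$.
They are closed under products, adjoints,
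and tensoring with identity operators on either side.
They are contained in $\Hom_\bK(u,w)$, because $\cN^{(k)}(u,w)$ is fixed by $\bK$.
So there is a quantum subgroup $\bL_\al\supset\bK$ with
\[
\cD(u,w)=\Hom_{\bL_\al}(u,w).
\]

\begin{thm}
\label{thm:smallest}
For a quantum subgroup $\bH\subs\bG$, the following are equivalent:
\begin{enumerate}
\item $\al$ is induced from an action of $\bH$;
\item $\Phi_\bH$ is an isomorphism;
\item $\bL_\al\subs\bH$.
\end{enumerate}
In this case, every action of $\bH$ which induces $\al$ is conjugate to $\al^\bH$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:unique}, only the equivalence of (2) and (3) remains.
The algebra $(\cM^{[\bH]})_u$ is generated by the algebras $\End_\bH(u\oti v_{1,n})$.
By \eqref{eq:D}, the faithful functionals
$\Tr_{D_u}\oti\vph^\bH$ and $\Tr_{F_u^{-1}}\oti\check\vph$ agree on these.
So the density condition of Lemma \ref{lem:Phi} can be tested in $B(H_u)\oti\cR$,
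where it reads
\[
\End_\bH(u\oti v_{1,k-1})\oti\C\subs\cN^{(1)}(u,u)
\quad\mbox{for all }u,k.
\]
We cut down by the projections onto finite dimensional
$\bG$-subrepresentations $w$ of $u\oti v_{1,k-1}$.
These projections increase to $1$, and every $w$ occurs for some $u$.
Hence the condition is equivalent to
$\End_\bH(w)\oti\C\subs\cN^{(k)}(w,w)$ for all $w$ and $k$.
This says that $\End_\bH(w)\subs\cD(w,w)$ for all $w$, which is (3).
\end{proof}

\section{Minimal actions}

\subsection{Induction from $\bK$}
We want to approximate $F_u\oti1$ by $\bG$-intertwiners.
For a weighted representation $(v,\phi)$,
consider the squared distance from $F_u\oti1$ to $\End_\bG(u\oti v)$
in the norm $\|x\|^2=(\Tr_{F_u^{-1}}\oti\check\phi)(x^*x)$.
When $v=s$ is irreducible, we denote it by $\eta_u(s)$.
Clearly $0\leq\eta_u\leq d_u$.

In general, decompose $v$ into irreducibles on which $a$ is scalar.
Taking the block diagonal part is an orthogonal projection,
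which fixes $F_u\oti1$ and preserves $\End_\bG(u\oti v)$.
So the squared distance equals $\langle\mu,\eta_u\rangle$.
Since $\End_\bG(u\oti v)\oti\C\subs\End_\bG(u\oti v\oti v')$, we get
\begin{equation}
\label{eq:super}
\langle\mu*\mu',\eta_u\rangle\leq\langle\mu,\eta_u\rangle
\end{equation}
for all probability measures $\mu,\mu'$ on $\Irr(\bG)$.
The following estimate is the key to the main result.

\begin{lem}
\label{lem:estimate}
For every finitely supported non-negative unit vector $\xi$, one has
\[
\sum_s\xi_s^2\,\eta_u(s)\leq2\|F_u\|\,(\dim u-\Gamma_u(\xi)).
\]
\end{lem}
\begin{proof}
Put $c(s,t):=\Tr((F_u^{-2}\oti F_s^{-1})p_t^{u\oti s})\geq0$. We first show that
\begin{equation}
\label{eq:Frob}
\sum_sd_s\,c(s,t)=d_t^2\dim u.
\end{equation}
Write $W\in\Hom_\bG(t,u\oti s)$ as $\sum_ie_i\oti W_i$.
Its Frobenius transform is
\[
\widetilde W=(1\oti W^*)(R_u\oti1)=\sum_if_i^{-1/2}\bar e_i\oti W_i^*
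\in\Hom_\bG(s,\bar u\oti t).
\]
For two such intertwiners, we have
$\widetilde W^*\widetilde W'=(\Tr_{F_u^{-1}}\oti\id)(WW'^*)=(d_t/d_s)W'^*W$.
Let $W$ run over the union of orthonormal bases of isometries
of the spaces $\Hom_\bG(t,u\oti s)$, $s\in\Irr(\bG)$.
Then the isometries $(d_s/d_t)^{1/2}\widetilde W$ decompose $\bar u\oti t$.
Taking the $i$-th diagonal entry, we get
$\sum_{s,W}d_sf_i^{-1}W_i^*W_i=d_t1$.
The relation $(F_u\oti F_s)W=WF_t$ gives $F_s^{-1}W_i=f_iW_iF_t^{-1}$. Hence
\[
\sum_sd_sc(s,t)=\sum_{i,s,W}d_sf_i^{-2}\Tr(W_i^*F_s^{-1}W_i)
=\sum_{i,s,W}d_sf_i^{-1}\Tr(W_i^*W_iF_t^{-1})=d_t^2\dim u.
\]

Now for $s$ with $\xi_s>0$, set
\[
b_s:=\sum_t\frac{\xi_td_s}{\xi_sd_t}\,p_t^{u\oti s},
\qquad
Z_s:=(F_u\oti1-b_s)(F_u^{-1}\oti F_s^{-1/2}).
\]
In terms of the Hilbert--Schmidt norm,
\[
\eta_u(s)\leq d_s^{-1}\|Z_s(F_u^{1/2}\oti1)\|_2^2\leq\|F_u\|\,d_s^{-1}\|Z_s\|_2^2.
\]
Expanding the square, we have
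\[
\frac{\xi_s^2}{d_s}\|Z_s\|_2^2
=\xi_s^2\dim u-2\sum_tN_{us}^t\xi_s\xi_t+\sum_t\xi_t^2\,\frac{d_sc(s,t)}{d_t^2}.
\]
Summing over $s$ and using \eqref{eq:Frob}, we obtain the estimate.
\end{proof}

\begin{prop}
\label{prop:LK}
Suppose that $\bG$ is co-amenable and
\begin{equation}
\label{eq:W0}
\lim_{n\to\infty}\|\de_s*\de_{\bar s}*\mu_{k,n}-\mu_{k,n}\|=0
\quad\mbox{for all }s\in\Irr(\bG),\ k\geq1.
\end{equation}
Then $\bL_\al=\bK$, that is, $\al$ is conjugate to $\Ind_\bK^\bG\be$.
\end{prop}
\begin{proof}
By \eqref{eq:super} and \eqref{eq:W0},
$\limsup_n\langle\mu_{k,n},\eta_u\rangle\leq\eta_u(s)$ for every $s$.
By \eqref{eq:Kesten} and Lemma \ref{lem:estimate}, $\inf_s\eta_u(s)=0$.
So $F_u\oti1$ is in the $L^2$-closure of $\cN^{(k)}(u,u)$.

The modular group of $\Tr_{F_u^{-1}}\oti\bigotimes_{n\geq k}\check\phi_n$
acts on $\End_\bG(u\oti v_{k,n})$ by $\Ad(1\oti a_k^{it}\oti\dots\oti a_n^{it})$.
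So it preserves $\cN^{(k)}(u,u)$, and by Takesaki's theorem
there is a conditional expectation onto this algebra which preserves the functional.
It follows that $F_u\oti1\in\cN^{(k)}(u,u)$ for all $u$ and $k$. Then also
\[
F_u\oti1_{u'}\oti1=(F_{u\oti u'}\oti1)(1_u\oti F_{u'}\oti1)^{-1}
\in\cN^{(k)}(u\oti u',u\oti u').
\]
Thus $F_u\in\End_{\bL_\al}(u)$ for all $u$. This means $\bL_\al\subs\bK$.
\end{proof}

\subsection{Minimality}
The next lemma follows the usual route from amenability
to the triviality of a Poisson boundary (cf.\ \cite{Iz,T-Poisson}).

\begin{lem}
\label{lem:commutant}
If $\bG$ is co-amenable and \eqref{eq:W} holds, then $(\cR^\be)'\cap\cR=\C$.
\end{lem}
\begin{proof}
Let $\ell^\infty(\widehat\bG)$ be the direct sum of the algebras $B(H_s)$,
and let $\pi_w$ be its representation on $H_w$.
The range of $\pi_w$ is $\End_\bG(w)'$.
Convolution of normal functionals is defined by
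$(\om\circ\pi_w)*(\om'\circ\pi_{w'})=(\om\oti\om')\circ\pi_{w\oti w'}$.
For $\nu\in\ell^1(\Irr(\bG))$, put
$\psi_\nu:=\sum_s\nu(s)d_s^{-1}\Tr_{F_s^{-1}}\circ\pi_s$.
The map $\nu\mapsto\psi_\nu$ is isometric and multiplicative.

Let $e\in H_u$ be a unit vector and $\om:=\om_e\circ\pi_u$. We claim that
\begin{equation}
\label{eq:Reiter}
\lim_{n\to\infty}\|\om*\psi_{\mu_{k,n}}-\psi_{\mu_{k,n}}\|=0.
\end{equation}
Let $V$ be the regular representation on $L^2(\bG)$,
so that $\Delta(x)=V(x\oti1)V^*$.
For $\xi$ as in Lemma \ref{lem:estimate}, put
$\zeta:=\sum_s\xi_s\sum_is_{ii}\in L^2(\bG)$ and $\nu(s):=\xi_s^2$.
For each $s$ and $i$, the map $e_j\mapsto s_{ij}$ intertwines $s$ with $V$.
So the orthogonality relations give $\om_\zeta\circ\pi_V=\psi_\nu$.
The characters $\sum_is_{ii}$ are orthonormal
and multiply according to the fusion rules. Hence
\[
\sum_i\|u(e_i\oti\zeta)-e_i\oti\zeta\|^2=2(\dim u-\Gamma_u(\xi)).
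\]
The relation $V_{23}u_{12}=u_{12}u_{13}V_{23}$ shows that
$\pi_{u\oti V}(y)=u^*(1\oti\pi_V(y))u$. Therefore
\[
\|\om*\psi_\nu-\psi_\nu\|\leq2\|u(e\oti\zeta)-e\oti\zeta\|,
\]
which can be made arbitrarily small by \eqref{eq:Kesten}.
Now \eqref{eq:Reiter} follows from \eqref{eq:W} and
\[
\|\om*\psi_{\mu_{k,n}}-\psi_{\mu_{k,n}}\|
\leq\|\om*\psi_\nu-\psi_\nu\|+2\|\nu*\mu_{k,n}-\mu_{k,n}\|.
\]

Let $y\in(\cR^\be)'\cap\cR$, and let $\check E_n\colon\cR\to\cA_n$ be the slice map.
Then $\check E_n(y)$ commutes with $\End_\bG(v_{1,n})$,
so it equals $\pi_{v_{1,n}}(y_n)$ with $\|y_n\|\leq\|y\|$.
If $e$ is a unit vector in a finite dimensional subrepresentation $u$ of $v_{1,k}$,
then $\om_e(\check E_k(y))=(\om*\psi_{\mu_{k+1,n}})(y_n)$ for $n>k$.
By \eqref{eq:Reiter}, this does not depend on $e$.
So every $\check E_k(y)$ is a scalar, and $y\in\C$.
\end{proof}

The converse is a counterpart for actions of \cite[Proposition 4.3]{NY-YD}.

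\begin{lem}
\label{lem:converse}
If $\Phi_\bH$ is surjective and $\al^\bH$ is minimal,
then $\bG$ is co-amenable and $\bH$ is of Kac type.
\end{lem}
\begin{proof}
Put $\cS:=\cM^{[\bH]}$. Fix $u$, and let $w:=\one\oplus\bar u$,
with a unit vector $e$ in the summand $\one$.
Let $\kappa:=\sup_\xi\Gamma_u(\xi)$.
On $B(H_u\oti H_w)\oti\cS$, consider the normal positive functionals
\[
\om_1:=\Tr_{F_u^{-1}}\oti\,\om_e\oti\vph^\bH,
\qquad
\om_2:=\om_{\bar R_u}\oti\vph^\bH.
\]
Both have mass $d_u$.
For $C>1$ and a function $g_n\colon\Irr(\bG)^2\to[C^{-1},C]$, set
\[
b_n:=\sum_{s,t}g_n(s,t)\,p_t^{u\oti w\oti v_{1,n}}\,(1\oti p_s^{w\oti v_{1,n}}).
\]
This is a positive invertible element of $\End_\bG(u\oti w\oti v_{1,n})$
which commutes with $\C\oti\End_\bG(w\oti v_{1,n})$.
We have $\om_{\bar R_u}(1\oti y)=\Tr(F_{\bar u}^{-1}y)$
and $N_{\bar ut}^s=N_{us}^t$. So \eqref{eq:partial} yields
\[
\om_1(b_n)+\om_2(b_n^{-1})
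=\sum_{s,t}N_{us}^t\Big(g_n(s,t)\,\mu_{1,n}(s)\frac{d_t}{d_s}
+g_n(s,t)^{-1}\mu_{1,n}(t)\frac{d_s}{d_t}\Big).
\]
For $x,y\geq0$, the minimum of $gx+g^{-1}y$ over $g\in[C^{-1},C]$
is at most $2\sqrt{xy}+(x+y)/C$.
Hence we can choose $g_n$ so that
\[
\om_1(b_n)+\om_2(b_n^{-1})\leq2\Gamma_u(\sqrt{\mu_{1,n}})+2d_u/C\leq2\kappa+2d_u/C.
\]

Take a cluster point of the pairs $(b_n,b_n^{-1})$.
By Lemma \ref{lem:Phi}, its two components commute with $\C\oti\cS_w$,
and they are fixed by $\bH$.
By Lemma \ref{lem:factor} (3), they are $b\oti1\oti1$ and $b'\oti1\oti1$
with $b,b'\in\End_\bH(u)$.
We have $b'\geq b^{-1}$, by operator convexity of the inverse.
So $y:=F_u^{-1/2}bF_u^{-1/2}$ satisfies
\[
2\dim u\leq\Tr(y+y^{-1})\leq\Tr(F_u^{-1}b)+\Tr(F_ub')\leq2\kappa+2d_u/C.
\]
Let $C\to\infty$. We get $\kappa=\dim u$, so $\bG$ is co-amenable.
Moreover $y\to1$, so $F_u\in\End_\bH(u)$.
\end{proof}

We come to the main result.

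\begin{thm}
\label{thm:minimal}
The following are equivalent:
\begin{enumerate}
\item $\al$ is induced from a minimal action of a quantum subgroup $\bH$;
\item $\bG$ is co-amenable, $\al$ is faithful and $\cM^\al$ is a factor.
\end{enumerate}
In this case, $\bH=\bK$, the minimal action is conjugate to $\be$,
and $\Phi_\bK$ is a conjugacy between $\al$ and $\Ind_\bK^\bG\be$.
\end{thm}
\begin{proof}
Assume (2). Then \eqref{eq:W} holds by Lemma \ref{lem:W}, and it implies \eqref{eq:W0}.
So $\Phi_\bK$ is an isomorphism by Proposition \ref{prop:LK}.
By Lemma \ref{lem:ind}, $\cR_u\cong\cM_u$ is a factor
for every representation $u$ of $\bG$.
Passing to corners, the same holds for all
finite dimensional representations of $\bK$.
Hence $\be$ is faithful by Lemma \ref{lem:factor} (2),
and it is minimal by Lemma \ref{lem:commutant}.

Assume (1). By Theorem \ref{thm:smallest}, $\bK\subs\bH$,
the minimal action is conjugate to $\al^\bH$, and $\Phi_\bH$ is surjective.
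By Lemmas \ref{lem:factor} (2) and \ref{lem:ind},
$\al$ is faithful and $\cM^\al$ is a factor.
By Lemma \ref{lem:converse}, $\bG$ is co-amenable and $\bH\subs\bK$.
\end{proof}

\subsection{Commutative fusion rules}
When $\al$ is stationary, we write $v$, $a$, $\mu$ for its data,
$v^n$ for $v_{1,n}$ and $\mu^n$ for $\mu_{1,n}$, and we assume $\dim v\geq2$.
If $\al$ is faithful, then $X_r\neq0$ for every $r\in\Irr(\bG)$.
Applying $E_k$ for large $k$, we find $\Hom_\bG(v^k,r\oti v^k)\neq0$.
Thus every $r$ is contained in some $v^k\oti\overline{v^k}$.

\begin{lem}
\label{lem:CD}
Suppose that the fusion rules are commutative and $\al$ is stationary.
If $r\subs v^k\oti\overline{v^k}$ is irreducible,
then $\|\de_r*\mu^n-\mu^n\|\to0$.
\end{lem}
\begin{proof}
Let $S_n:=\supp\mu^n$.
By Lemma \ref{lem:binomial}, $\|(\de_s-\de_t)*\mu^n\|\to0$ for $s,t\in S_m$.
So for every probability measure $\rho$ on $S_m$,
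\begin{equation}
\label{eq:CD}
\lim_{n\to\infty}\|\rho*\mu^n-\mu^{m+n}\|=0.
\end{equation}
The numbers $L_n:=(\de_r*\mu^n)(S_n)$ increase to a limit $L$.
By \eqref{eq:CD}, we have
$\limsup_n\|\de_r*\mu^n-\mu^n\|\leq2(1-L_m)$ for every $m$.
So it suffices to prove $L=1$.

Choose $s,t\in S_k$ with $r\subs s\oti\bar t$.
Let $x\in\supp(\de_r*\mu^n)$.
Then $x\subs\bar t\oti s\oti y$ for some $y\in S_n$.
So $t\oti x$ contains some $z\in S_{n+k}$.
Since $x\subs\bar t\oti z$, we have
$(\de_t*\de_x)(z)\geq d_z/(d_td_x)\geq d_t^{-2}$.
If $x\in S_n$, then $\de_t*\de_x$ is supported by $S_{n+k}$. Therefore
\[
(\de_r*\de_t*\mu^n)(S_{n+k})\geq L_n+d_t^{-2}(1-L_n).
\]
By \eqref{eq:CD}, the left hand side tends to $L$. Hence $L=1$.
\end{proof}

Part (1) of the following corollary answers \cite[Problem 6.4]{T}.

\begin{cor}
\label{cor:commutative}
Let $\bG$ be co-amenable with commutative fusion rules, and let $\al$ be stationary.
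\begin{enumerate}
\item
If $\al$ is faithful, then it is induced from the minimal action $\be$ of $\bK$.
\item
If $v$ and $\bar v$ generate the representation category of $\bG$,
then $\al$ is induced from $\be$, whether it is faithful or not.
\end{enumerate}
\end{cor}
\begin{proof}
In case (1), Lemma \ref{lem:CD} gives \eqref{eq:W}.
In case (2), each $s\oti\bar s$ is contained in some $v^k\oti\overline{v^k}$,
so the lemma gives \eqref{eq:W0}.
\end{proof}

\subsection{The case of $G_q$}
Let $G$ be a simply connected simple compact Lie group and $0<q<1$.
We use the notation of \cite[Section 2]{T}:
$P\supset P_+$ are the integral and the dominant weights,
$Q$ is the root lattice, the $\al_i$ are the simple roots,
the $\om_i$ are the fundamental weights, and $\rho=\sum_i\om_i$.
The quantum group $G_q$ is co-amenable, $\Irr(G_q)=P_+$,
and $F$ acts on vectors of weight $\gamma$ by $q^{2(\gamma,\rho)}$.
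The weight multiplicities $m_\la(\gamma)$ are the classical ones.
Moreover $\bK=T$ \cite[Lemma 4.10]{T-Poisson}.

\begin{thm}
\label{thm:Gq}
Let $\al$ be any product type action of $G_q$.
If $\sum_n(1-\mu_n(\one))<\infty$, then $\al$ is inner.
Otherwise, $\al$ is conjugate to $\Ind_T^{G_q}\be$.
\end{thm}
\begin{proof}
If the sum is finite, the projections
$P_k:=\bigotimes_{n>k}p_\one^{v_n}\in\cM$ increase to $1$.
For $n\geq k$, the projection $P_k\oti1$ commutes with $v_{1,n}$,
and $v_{1,n}(P_k\oti1)=v_{1,k}(P_k\oti1)$.
So the $v_{1,n}$ converge $*$-strongly
to a unitary representation in $\cM\oti L^\infty(G_q)$ which implements $\al$.

Suppose that the sum is infinite. We verify \eqref{eq:W0}.
Define a homomorphism $\wt\colon\ell^1(P_+)\to\ell^1(P)$ of convolution algebras by
\[
\wt(\de_\la):=d_\la^{-1}\sum_\gamma m_\la(\gamma)q^{-2(\gamma,\rho)}\de_\gamma.
\]
It preserves probability measures.
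By the quantum Weyl dimension formula, $d_\la\leq Cq^{-2(\la,\rho)}$,
where $C=\prod_\gamma(1-q^{2(\gamma,\rho)})^{-1}$
and $\gamma$ runs over the positive roots.
Let $\varpi$ be the convolution product of the measures
$\de_0-q^{2(\gamma,\rho)}\de_{-\gamma}$ over the positive roots.
By the Weyl character formula, the restriction of $\varpi*\wt(\de_\la)$ to $P_+$
is $d_\la^{-1}q^{-2(\la,\rho)}\de_\la$. Hence
\begin{equation}
\label{eq:wt}
\|\nu\|\leq C\|\varpi\|\,\|\wt(\nu)\|\quad\mbox{for }\nu\in\ell^1(P_+).
\end{equation}

Fix $i$, and let $\la\in P_+$ be non-zero.
Take a shortest path $j_1,\dots,j_m=i$ in the Dynkin diagram
from the set $\{j\mid(\la,\al_j)>0\}$ to $i$.
Put $\gamma_l:=\la-\al_{j_1}-\dots-\al_{j_l}$.
Since $(\gamma_{l-1},\al_{j_l})>0$,
induction shows that every $\gamma_l$ is a weight of $\la$. So
\[
\wt(\de_\la)\geq c\,(\de_{\gamma_m}+\de_{\gamma_m+\al_i}),
\qquad c:=C^{-1}\prod_jq^{2(\al_j,\rho)}.
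\]
The constant $c$ does not depend on $\la$.
Thus Lemma \ref{lem:binomial} applies to the measures $\wt(\mu_n)$,
with $p=\de_0$, $p'=\de_{\al_i}$ and $c_n=2c(1-\mu_n(\one))$.
It follows that $\|(\de_\gamma-\de_0)*\wt(\mu_{k,n})\|\to0$ for all $\gamma\in Q$.
Since $\wt(\de_s*\de_{\bar s})$ is a probability measure on $Q$,
\eqref{eq:wt} gives \eqref{eq:W0}.
Proposition \ref{prop:LK} finishes the proof.
\end{proof}

\begin{rem}
The longest element $w_0$ of the Weyl group preserves weight multiplicities,
and $w_0\rho=-\rho$.
So $\be_t$ is conjugate to $\al_{w_0t}$, $t\in T$.
In \cite[Theorem 5.15]{T} this is obtained up to cocycle conjugacy.

By Theorem \ref{thm:smallest}, no automorphism of $T$ is needed
in the uniqueness statement of \cite[Theorem 5.14]{T}.
In particular, the actions $\si_{t/\log q}$ and $\si_{-t/\log q}$
of the circle on the Powers factor, which are not conjugate,
do not induce the same product type action of $SU_q(2)$.
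So the last step in the proof of \cite[Theorem 5.19]{T},
which replaces $-t$ by $t$, should be omitted.
\end{rem}

\subsection{A counterexample}
The following example is modelled on the lamplighter walks of \cite{KV}.

\begin{prop}
\label{prop:example}
There exist a co-amenable compact quantum group $\bG$ of non-Kac type
and a faithful stationary product type action $\al$ with $\dim v=5$
which is not induced from any proper quantum subgroup.
\end{prop}
\begin{proof}
Let $C(\bG):=(\bigotimes_{\Z}C(SU_q(2)))\rtimes\Z$ with $0<q<1$,
where $\Z$ acts by the shift and its generator $g$ is group-like \cite{Wa}.
The Haar state is faithful and the counit is bounded, so $\bG$ is co-amenable.
The irreducible representations are $u_f\oti g^m$.
Here $m\in\Z$, $f\colon\Z\to\{0,\frac12,1,\dots\}$ is finitely supported,
and $u_f$ has spin $f(j)$ in the $j$-th copy.
Let $u_j$ be the spin-$1/2$ representation of the $j$-th copy,
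so that $g\oti u_j\oti g^{-1}=u_{j+1}$.
Take $v:=\one\oplus g\oplus g^{-1}\oplus u_0$
and a state with $\mu(g)>\mu(g^{-1})$.

Every $s$ is contained in some $v^k$.
With probability tending to $1$, at least $k$ of the first $n$ steps
of the random walk are trivial.
So $(\de_s*\mu^n)(\supp\mu^n)\to1$.
This number is the mass of the join of the range projections
of $\Hom_\bG(v^n,s\oti v^n)\subs X_s$.
Hence $\al$ is faithful by Lemma \ref{lem:factor} (1).

Fix $u=u_f$, and let $I:=\supp f$.
Let $z_n$ be the sum of the $p_s^{v^n}$ over those $s=u_{f'}\oti g^m$
for which $f'|_I=0$.
The $z_n$ commute, and their joint law under $\vph$ is that of the random walk.
The walk changes $f'$ only at the current position $m$, and $m$ drifts to $+\infty$.
So $f'|_I$ is almost surely eventually constant,
and its final value is $0$ with positive probability.
Hence $z_n$ converges strongly to a non-zero projection $z\in\cM^\al$.
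For the $s$ in question, the representations $u\oti s$
are irreducible and mutually inequivalent.
Therefore $(1\oti z_n)E_n(x)(1\oti z_n)\in\C\oti\cM^\al$ for $x\in\cM_u$,
and in the limit
\[
(1\oti z)\cM_u(1\oti z)\subs\C\oti\cM^\al.
\]

Suppose that $\al$ is induced from an action of $\bH$ on $\cS$.
Under the isomorphism $\cM_u\cong\cS_u$ of Lemma \ref{lem:ind},
the left hand side contains $\End_\bH(u)\oti z$.
So every $u_f$ is irreducible on $\bH$, and so is every $u_f\oti g^m$.
If $u_f\oti g^m$ is trivial on $\bH$, then $f=0$, and $u_0\oti u_m$
restricts to the reducible representation $u_0\oti u_0$. This forces $m=0$.
Thus $\Hom_\bH(\one,s)=0$ for all $s\neq\one$, and $\bH=\bG$.
\end{proof}

\section{Classification of product type actions}
In this section, $\bG$ is arbitrary, $\al$ is stationary and faithful,
and $\cM^\al$ is a factor. So \eqref{eq:W} holds.

Actions of amenable discrete Kac algebras are classified in \cite{MT}
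by ultraproduct methods.
We need no amenability, because we work directly with infinite tensor products,
in the spirit of \cite{AW,CW}.

\subsection{The invariant}
The center $Z(\bG)$ is the compact abelian group of functions
$z$ from $\Irr(\bG)$ to the unit circle
with $z(t)=z(r)z(s)$ whenever $t\subs r\oti s$.
We put $z_v:=\sum_sz(s)p_s^v$.
For a weighted representation $\bv$, let
\[
\Sigma(\bv):=\{(t,z)\in\R\times Z(\bG)\mid a^{it}z_v\in\C1\}.
\]
This is a closed subgroup.
We write $\Sigma=\Sigma(\al)$ for the group attached to the data $\bv$ of $\al$.

\begin{lem}
\label{lem:invariant}
The group $\Sigma(\al)$ depends only on the conjugacy class of $\al$.
\end{lem}
\begin{proof}
Let $\varrho_{t,z}:=\bigotimes_n\Ad(F_v^{-it}z_v)$, an automorphism of $\cM$.
For $x\in X_s$, we have
\begin{equation}
\label{eq:rho}
(\id\oti\varrho_{t,z})(x)=\overline{z(s)}\,(F_s^{it}\oti1)x,
\end{equation}
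as one checks on $\Hom_\bG(v^n,s\oti v^n)$.
So $\varrho_{t,z}$ is determined by $\al$.
The automorphism $\si_t^\vph\circ\varrho_{t,z}=\bigotimes_n\Ad(a^{it}z_v)$
is inner if and only if $|\phi(a^{it}z_v)|=1$,
by the usual criterion for infinite tensor products \cite[Section 1.3]{Co}.
This holds exactly when $(t,z)\in\Sigma$.
Innerness does not depend on the choice of $\vph$.
\end{proof}

Let $Y:=\Irr(\bG)\times\R$.
For $(s,x)\in Y$, let $m_\bv(s,x)$ be the multiplicity of $s$
in the eigenspace of $a$ with eigenvalue $e^x$. Then
\[
\nu_\bv(s,x):=d_se^xm_\bv(s,x)
\]
is an atomic probability measure on $Y$ whose first marginal is $\mu$.
We make $\ell^1(Y)$ an algebra by
$\de_{(r,x)}*\de_{(s,y)}=(\de_r*\de_s)\times\de_{x+y}$.
Then $\nu_{\bv\oti\bw}=\nu_\bv*\nu_\bw$,
and the elements $\tau_x:=\de_{(\one,x)}$ are central.

For the data of $\al$, write $\nu^n$ and $m_n$ for the measure
and the multiplicity function of $\bv^{\oti n}$.
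Let $\La\subs\R$ be the closed subgroup generated by the differences $x-y$,
where $(s,x),(s,y)\in\supp\nu^n$ for some $s$ and $n$.
Let $\La^\perp:=\{t\mid e^{itx}=1\mbox{ for all }x\in\La\}$.

\begin{lem}
\label{lem:graph}
The first projection is an isomorphism of topological groups
from $\Sigma$ onto $\La^\perp$.
\end{lem}
\begin{proof}
We have $t\in\La^\perp$ if and only if
$(a^{it})^{\oti n}$ is central in $\End_\bG(v^n)$ for all $n$.
So the projection maps $\Sigma$ into $\La^\perp$.
If $(0,z)\in\Sigma$, then $z=1$ on every $v^k\oti\overline{v^k}$,
and $z=1$ by faithfulness.
The projection is proper, since $Z(\bG)$ is compact.
It remains to prove surjectivity.

Let $t\in\La^\perp$.
The equivariant automorphism $\varrho:=\bigotimes_n\Ad a^{it}$ is trivial on $\cM^\al$.
Call $u$ \emph{good} if $\id\oti\varrho$ acts on $X_u$ by a scalar $z(u)$.

Let $s\subs v$ be an irreducible subrepresentation on which $a$ is scalar.
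By the shift, $\cM_s$ is a corner of $\cM^\al$,
on which $\varrho$ acts as $\id\oti\varrho$.
So $\id\oti\varrho$ is trivial on both diagonal corners
of the factor $\cM_{\one\oplus s}$.
It is therefore implemented by a unitary which is scalar in each corner.
Hence $s$ is good.

Subrepresentations and conjugates of good representations are good.
Let $u$ and $w$ be good.
The elements $x''=(1_u\oti y)x$ with $x\in X_u$, $y\in X_w$ lie in $X_{u\oti w}$,
and they are eigenvectors with eigenvalue $z(u)z(w)$.
Their ranges have join $1$, by Lemma \ref{lem:factor} (1).
For any $x'\in X_{u\oti w}$, the element $x''^*x'$ lies in $\cM^\al$
and is fixed by $\varrho$.
So $x'$ is an eigenvector with the same eigenvalue.

Thus all irreducible representations are good, and $z\in Z(\bG)$.
By \eqref{eq:rho}, $\varrho\circ\varrho_{0,z}=\id$. Hence $(t,z)\in\Sigma$.
\end{proof}

\subsection{Approximate division}
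We define a seminorm on $\ell^1(Y)$ by
\[
\|\om\|_\flat:=\sum_s\int_\R\Big|\sum_{x>y}\om(s,x)e^{y-x}\Big|\,dy.
\]
It is the $L^1$-norm of $\om$ after convolution with a probability density on $\R$.
So $\|\om\|_\flat\leq\|\om\|$,
convolution with a probability measure on either side is contractive,
and $\|\tau_x-\tau_0\|_\flat\to0$ as $x\to0$.

Let $\la_{s,1}\geq\la_{s,2}\geq\cdots$ be the eigenvalues of $a$
on the multiplicity space $\Hom_\bG(s,v)$, completed by zeros.
Define $\la'_{s,j}$ in the same way for $\bv'$.
The substitution $\la=e^y$ gives
\[
\dist(\bv,\bv'):=\|\nu_\bv-\nu_{\bv'}\|_\flat
=\sum_sd_s\sum_j|\la_{s,j}-\la'_{s,j}|.
\]
This is an equivariant form of the distance between unitary orbits (cf.\ \cite{HS}).

\begin{lem}
\label{lem:division}
Let $\bu$ be a weighted representation with $\Sigma\subs\Sigma(\bu)$,
and let $\epsilon>0$.
Then there exist $n\geq1$ and a weighted representation $\bw$ such that
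$\Sigma\subs\Sigma(\bw)$ and $\dist(\bv^{\oti n},\bu\oti\bw)<\epsilon$.
\end{lem}
\begin{proof}
\emph{Step 1.}
The set of $x\in\R$ with $\|(\tau_x-\tau_0)*\nu^n\|_\flat\to0$ is a closed subgroup.
By Lemma \ref{lem:binomial}, it contains the generators of $\La$.
So $\|\om*\nu^n\|_\flat\to0$
whenever $\om$ is in the kernel of the map $\om\mapsto\bar\om$
from $\ell^1(Y)$ onto $\ell^1(Y/\La)$.
Consequently, $\lim_n\|\om*\nu^n\|_\flat\leq\|\bar\om\|$ for all $\om\in\ell^1(Y)$.

\emph{Step 2.}
For a character $\kappa$ of $\Sigma$, let
\[
Y_\kappa:=\{(s,x)\mid e^{itx}z(s)=\kappa(t,z)\mbox{ for all }(t,z)\in\Sigma\}.
\]
The convolution of measures carried by $Y_\kappa$ and $Y_{\kappa'}$
is carried by $Y_{\kappa\kappa'}$.
Each of $\nu_\bv$ and $\nu_\bu$ is carried by one of these sets.
By Lemma \ref{lem:graph}, every continuous character of $\Sigma$
has the form $e^{-ict}$.
So there is $c\in\R$ such that $\nu_\bu*\tau_c$ is carried by $Y_1$.
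Then $\nu_\bu*\tau_c*\nu^m$ and $\nu^m$ are carried by the same $Y_\kappa$.
Again by Lemma \ref{lem:graph},
the projection $Y_\kappa/\La\to\Irr(\bG)$ is injective.
So the images of these two measures in $\ell^1(Y/\La)$
are at distance $\|\mu_\bu*\mu^m-\mu^m\|$, which tends to $0$ by \eqref{eq:W}.
By Step 1,
\begin{equation}
\label{eq:absorb}
\lim_{n\to\infty}\|\nu_\bu*\tau_c*\nu^n-\nu^n\|_\flat=0.
\end{equation}

\emph{Step 3.}
We show that $m_k(y)\geq2$ for some $k$ and $y\in Y$.
If all $v^n$ were multiplicity free,
the factor $\cM^\al$ would be abelian, and all $v^n$ would be irreducible.
Then \eqref{eq:W} with $s=v$ would give $v^{n+1}\cong v^n$ for large $n$,
contrary to $\dim v\geq2$.
So some $v^l$ contains an irreducible $s$ twice, with eigenvalues $e^x$ and $e^{x'}$.
Then $m_{2l}(r,x+x')\geq2$ for $r\subs s\oti s$.

Suppose that $j$ of the points $y_1,\dots,y_n\in\supp\nu^k$ are equal to $y$.
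Then $m_{kn}\geq2^j$ on the support of $\de_{y_1}*\dots*\de_{y_n}$.
By the law of large numbers, $m_n\to\infty$ in $\nu^n$-probability
as $n\to\infty$ along the multiples of $k$.

\emph{Step 4.}
For such $n$, consider the representation with multiplicities
$\lfloor e^{-c}m_n(s,x)\rfloor$ at the points $(s,x+c)$.
Its measure is dominated by $\tau_c*\nu^n$, and has mass $\theta_n\to1$ by Step 3.
Dividing all eigenvalues by $\theta_n$,
we get a weighted representation $\bw_n$ with
$\|\nu_{\bw_n}-\tau_c*\nu^n\|_\flat\to0$.
The measure $\nu_{\bw_n}$ is carried by a translate of $\supp\nu^n$,
so $\Sigma\subs\Sigma(\bw_n)$.
By \eqref{eq:absorb}, $\bw=\bw_n$ has the required properties for large $n$.
\end{proof}

\subsection{Classification}
By a corner of an action, we mean its reduction by a non-zero fixed projection.

\begin{lem}
\label{lem:corner}
If $\sum_j\dist(\bu_j,\bu_j')<1/2$,
then the product type actions defined by $(\bu_j)_j$ and $(\bu_j')_j$
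have conjugate corners.
The two projections can be chosen to have mass greater than $1/2$
in the product states.
\end{lem}
\begin{proof}
For each $j$ and $s$, match the eigenvectors in the two multiplicity spaces
in decreasing order of eigenvalues, as far as both lists go.
This identifies a subrepresentation of $\bu_j$ with one of $\bu_j'$.
The complements have mass at most $\dist(\bu_j,\bu_j')$.
So the infinite tensor products of the corresponding projections
have mass greater than $1/2$.
The corners which they define are product type actions
given by the same representations,
and the norm differences of the two sequences of states are summable.
Hence the identity map of the algebraic tensor product extends to a conjugacy.
\end{proof}

\begin{thm}
\label{thm:class}
Let $\al$ and $\al'$ be faithful stationary product type actions of $\bG$
whose fixed point algebras are factors.
Then $\al$ and $\al'$ are conjugate if and only if $\Sigma(\al)=\Sigma(\al')$.
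The factor $\cM^\al$ is of type II$_1$, III$_\la$ or III$_1$
according as $\La=0$, $\La=(\log\la)\Z$ with $0<\la<1$, or $\La=\R$.
\end{thm}
\begin{proof}
Necessity is Lemma \ref{lem:invariant}.
Suppose that $\Sigma(\al)=\Sigma(\al')=\Sigma$.
By Lemma \ref{lem:graph}, the two actions have the same group $\La$.
Choose $\ell\in\La$, non-zero if $\La\neq0$.
Let $\bee$ be the two dimensional trivial representation,
with density proportional to the diagonal matrix with entries $1$, $e^\ell$.
Then $\Sigma\subs\Sigma(\bee)$.
The infinite tensor power $\cR_\ell$ of $\bee$ carries the trivial action.
It is a Powers factor if $\ell\neq0$, and the hyperfinite II$_1$ factor if $\ell=0$.

Let $\bw_0:=\one$.
Applying Lemma \ref{lem:division} alternately to $\bv$ and $\bv'$,
we find $n_j$ and $\bw_j$ with $\Sigma\subs\Sigma(\bw_j)$ such that
\begin{align*}
\dist(\bv^{\oti n_j},\bee\oti\bw_{j-1}\oti\bw_j)&<2^{-j-1}
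\quad\mbox{for odd }j,\\
\dist(\bv'^{\,\oti n_j},\bee\oti\bw_{j-1}\oti\bw_j)&<2^{-j-1}
\quad\mbox{for even }j.
\end{align*}
Let $\cL$ be the algebra of the product type action defined by $(\bw_j)_{j\geq1}$.
The tensor product of the $\bee\oti\bw_{j-1}\oti\bw_j$ over odd $j$
and the one over even $j$ both give $\cR_\ell\oti\cL$, with the same state.
By Lemma \ref{lem:corner}, there are equivariant isomorphisms
\[
p\cM p\cong e(\cR_\ell\oti\cL)e,
\qquad
p'\cM'p'\cong e'(\cR_\ell\oti\cL)e',
\]
where $e$ and $e'$ have mass greater than $1/2$.
The fixed point algebras of these corners are factors.
So the central supports of $e$ and $e'$ in $\cR_\ell\oti\cL^\bG$
are minimal central projections.
They are not orthogonal, so both equal $1\oti z$ with $z$ central in $\cL^\bG$. Put
\[
\widetilde\cL:=B(\ell^2)\oti\cR_\ell\oti z\cL z.
\]
Then $\widetilde\cL^\bG$ is a factor.
Since $\cM^\al$ is a factor, $\cM$ is conjugate to a corner of $B(\ell^2)\oti p\cM p$.
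Hence $\cM\cong f\widetilde\cL f$, and likewise $\cM'\cong f'\widetilde\cL f'$,
for projections $f,f'\in\widetilde\cL^\bG$.

If $\La\neq0$, then $\widetilde\cL^\bG$ is of type III.
So $f$ and $f'$ are equivalent in it, and $\al$ is conjugate to $\al'$.
Moreover, $\cM^\al$ has $\cR_\ell$ as a tensor factor,
so $e^\ell$ lies in Connes' invariant $S(\cM^\al)$.
Taking $\al'=\al$, we see that this holds for every non-zero $\ell\in\La$.
On the other hand, the modular operator of $\vph|_{\cM^\al}$
has its spectrum in $\{0\}\cup e^\La$. This determines the type.

If $\La=0$, then the product states are tracial on the fixed point algebras.
So $\widetilde\cL^\bG$ is of type II$_\infty$, and $f,f'$ are finite.
A trace scaling automorphism of $B(\ell^2)\oti\cR_0$
gives an equivariant automorphism of $\widetilde\cL$
which takes $f$ to a projection equivalent to $f'$.
So $\al$ is conjugate to $\al'$, and $\cM^\al$ is of type II$_1$.
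\end{proof}

\begin{cor}
\label{cor:class}
Let $G_q$ be as in Theorem \ref{thm:Gq}.
The faithful stationary product type actions of $G_q$
fall into the following conjugacy classes:
one with $\cM^\al$ of type II$_1$, one with $\cM^\al$ of type III$_1$,
and for each $0<\la<1$ exactly $|Z(G)|$ with $\cM^\al$ of type III$_\la$.
\end{cor}
\begin{proof}
By Lemmas \ref{lem:CD} and \ref{lem:W}, $\cM^\al$ is always a factor.
The fusion rules are those of $G$,
so $Z(G_q)$ is the finite group $Z(G)$, the dual of $P/Q$ \cite{Mu}.
By Lemma \ref{lem:graph}, $\Sigma$ is $\R\times\{1\}$ in the type II$_1$ case,
and trivial in the type III$_1$ case.
In the type III$_\la$ case, it is generated by $(t_0,z)$
for a unique $z\in Z(G)$, where $t_0=-2\pi/\log\la$.

All of these groups occur.
Let $v$ be the direct sum of $\one^{\oplus3}$ and the fundamental representations.
The resulting actions are faithful by Lemmas \ref{lem:CD} and \ref{lem:W}.
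Up to normalization, let $a$ act on the summands
by the scalars $1,\la,\la'$ and $c_i$.
If all of these are $1$, then $\Sigma=\R\times\{1\}$.
If $\log\la/\log\la'$ is irrational, then $\Sigma$ is trivial.
If $\la'=1$ and $c_i^{it_0}z(\om_i)=1$ for all $i$,
then $\Sigma$ is generated by $(t_0,z)$.
\end{proof}

\section{Related problems}
In \cite[Problem 6.3]{T}, it is asked whether $C(\bK\backslash\bG)$
has a non-trivial equivariant automorphism.
We can answer this when $\bG$ is co-amenable, which is the standing assumption there.
The proof uses a ratio limit argument of the kind introduced by Avez \cite{Av}.

\begin{prop}
If $\bG$ is co-amenable, then every $\bG$-equivariant automorphism $\theta$
of $C(\bK\backslash\bG)$ is trivial.
\end{prop}
\begin{proof}
By Lemma \ref{lem:ind} with $\cS=\C$,
$\theta$ induces bijections of the spaces $\Hom_\bK(u,w)$,
which we also denote by $\theta$.
They respect products and adjoints, fix $\Hom_\bG(u,w)$,
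commute with $x\mapsto1\oti x$,
and preserve $\Tr_{F_u^{-1}}$ on $\End_\bK(u)$.
We claim that they preserve $\Tr$ as well.

Let $p\in\End_\bK(u)$ be a minimal projection.
Let $x$ and $x'$ be the irreducible representations of $\bK$
on the ranges of $p$ and $\theta(p)$.
They have the same multiplicity in every representation of $\bG$.
Put $w:=\one\oplus u\oplus\bar u$, and let $\chi\in C(\bK)$ be its character.
The spectrum of $\chi$ is contained in $[2-\dim w,\dim w]$.
It contains $\dim w$, because the subgroup $\bK$ is co-amenable.
So the states $\om_n:=h_\bK(\chi^{2n}\,\cdot\,)/h_\bK(\chi^{2n})$
satisfy $\om_n(\chi)\to\dim w$.
The character $\chi_y$ of each $\bK$-constituent $y$ of $w$ has norm at most $\dim y$,
so $\om_n(\chi_y)\to\dim y$.
But $\om_n(\chi_y)$ is the ratio of the multiplicities of $y$ and $\one$ in $w^{2n}$.
Hence $\dim x=\dim x'$, which proves the claim.

It follows that
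$\|\theta(F_u^{-1})-F_u^{-1}\|_2^2
=2\Tr F_u^{-2}-2\Tr(F_u^{-1}\theta(F_u^{-1}))=0$.
So $\theta$ fixes $F_u$, and also $F_u\oti1=F_{u\oti w}(1\oti F_w)^{-1}$.
The $\bK$-intertwiners $y$ with $\theta(y\oti1_w)=y\oti1_w$ for all $w$
are the intertwiners of a quantum subgroup containing $\bK$.
They include all $F_u$, so this subgroup is $\bK$. Hence $\theta=\id$.
\end{proof}

We have not decided whether the counit is the only character
of $C(\bK\backslash\bG)$ \cite[Problem 6.2]{T}.
Two further questions are left open.
First, Proposition \ref{prop:example} shows that $\bL_\al$
may be larger than $\bK$ even when $\bG$ is co-amenable.

\begin{prob}
Which quantum subgroups between $\bK$ and $\bG$
occur as $\bL_\al$ for a faithful stationary action $\al$?
\end{prob}

Second, Theorem \ref{thm:class} does not cover non-stationary actions,
or actions whose fixed point algebras are not factors.

\begin{prob}
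Are product type actions with properly infinite fixed point algebras
classified by the tail boundary of the random walk on $\Irr(\bG)\times\R$,
regarded as a module over the convolution algebra?
\end{prob}

\end{document}
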